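\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Stat}{\operatorname{Stat}}
\newcommand{\LP}{\operatorname{LP}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\dicut}{\textsf{MaxDiCut}}
\newcommand{\Wm}{W_{\max}}
\newcommand{\tO}{\widetilde O}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Half-Approximating Maximum Dicut\\ under Deletions and Adaptive Updates}
\author{Claude}
\date{Autonomous unpublished manuscript}

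\begin{document}
\maketitle

\begin{abstract}
We consider the problem of estimating the maximum directed cut of an $n$-vertex graph in one pass and $n^{1-\Omega(1)}$ space. Azarmehr, Behnezhad, Ferrante, and Saneian (STOC'26) reached the optimal ratio $1/2-\eps$ for streams that only insert edges and are fixed in advance.

We remove both restrictions. For all $\eps,\gamma>0$, we give a linear sketch of $n^{1-\Omega_{\eps,\gamma}(1)}$ bits that supports \textbf{insertions and deletions} and returns a $(1/2-\eps)$-approximation on each of $n^{2-\gamma}$ queries, against an \textbf{adaptive adversary} who sees all earlier answers. Consequently, the estimate can be reported after every update of an adaptive stream of length $n^{3-\gamma}$. The range of queries is optimal for linear sketches: $n^2$ queries force $\Omega(n)$ bits for any ratio above the trivial $1/4$. The algorithm extends to every constraint satisfaction problem, again with the optimal ratio.
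\end{abstract}

\section{Introduction}

In the \emph{maximum directed cut} problem (\dicut), we seek a vertex set with as many outgoing edges as possible. Its value cannot be approximated within $1/2+\eps$ in one pass and $o(n)$ space \cite{KK19}. After a sequence of improvements \cite{GVV17,CGV20,SSSV23,SSSV25}, Azarmehr, Behnezhad, Ferrante, and Saneian \cite{ABFS} obtained ratio $1/2-\eps$ in $n^{1-\Omega_\eps(1)}$ space. Azarmehr, Behnezhad, and Ferrante \cite{ABF} then obtained the optimal ratio for every constraint satisfaction problem (CSP).

Both results concern insertion-only streams chosen independently of the algorithm's randomness. An evolving graph may also lose edges, and its changes may react to the estimates published so far. The combination is hard to handle. With deletions, the value can go up and down many times, and each answer reveals something about the algorithm's sample. The algorithm cannot simply draw a new sample, because the old edges will not be shown again. This leads to the following question.
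\begin{quote}
\emph{Can ratio $1/2-\eps$ be maintained in $n^{1-\Omega(1)}$ space under adaptive insertions and deletions, and for how long?}
\end{quote}

The standard way to answer $K$ adaptive queries is to keep about $\sqrt K$ independent copies of a sketch \cite{HKMMS}. Even given a sketch of size $n^{1-c}$ that supports deletions, this is sublinear only for $K<n^{2c}$. In \cite{ABFS}, the constant $c$ is doubly exponentially small in a power of $1/\eps$. We show that almost $n^2$ queries can be answered, however small $\eps$ is.

\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/2)$ and $\gamma\in(0,1]$. There is a linear sketch of $\tO(n^{1-c})$ bits, where
\[
c=\Omega\bigl(\gamma\eps^2/\log^2(1/\eps)\bigr),
\]
that processes insertions and deletions to a weighted directed graph in one pass and answers $n^{2-\gamma}$ adaptive queries. With probability at least $1-1/n$, every answer is a $(1/2-\eps)$-approximation of the current \dicut{} value.
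\end{theorem}

The number of updates and the adversary's computational power are unrestricted, and the space bound includes the random seed. The main theorem of \cite{ABFS} is the case of one query and no deletions. We can also answer after every update.

\begin{corollary}\label{cor:track}
With the same space bound and success probability, a $(1/2-\eps)$-approximation can be reported after every update of an adaptive stream of $n^{3-\gamma}$ single-edge insertions and deletions.
\end{corollary}

Our method also strengthens the theorem of \cite{ABF}. Let $\alpha_\cF$ be the integrality ratio of the basic LP for a predicate family $\cF$. Ratio $\alpha_\cF+\eps$ requires $\Omega(n)$ space even without deletions or adaptivity \cite{STV,FMW}.

\begin{theorem}\label{thm:csp}
For every finite predicate family $\cF$, Theorem~\ref{thm:main} holds for $\mathsf{MaxCSP}(\cF)$ with ratio $\alpha_\cF-\eps$ and $c=\Omega_{\cF,\eps}(\gamma)$.
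\end{theorem}

Finally, the range of queries in Theorem~\ref{thm:main} cannot be extended to $\gamma=0$.

\begin{theorem}\label{thm:lower}
For every $\alpha>1/4$ there is a constant $C$ such that the following holds for $1\le s\le n/C$. There is an adversary that makes $Cs^2$ queries, on graphs of total weight $O(s^3)$, and with probability at least $0.9$ forces any $s$-bit linear sketch to return an answer that is not an $\alpha$-approximation of \dicut.
\end{theorem}

So a linear sketch of truly sublinear size can answer $K$ adaptive queries exactly when $K\le n^{2-\Omega(1)}$. Theorem~\ref{thm:lower} does not apply to general streaming algorithms. We leave open whether such an algorithm can handle every polynomial number of queries.

\subsection{Further Related Work}

Ratio $4/9-\eps$ is possible in logarithmic space, by sketching the $\ell_1$ norm of the vector of vertex imbalances \cite{CGV20}. Ratio $0.485$ is possible in $\tO(\sqrt n)$ space \cite{SSSV23}. Ratio $1/2-\eps$ was first obtained for bounded degrees \cite{SSSV25}. We know of no earlier result with this ratio for general graphs under deletions.

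The adaptive model was formalized in \cite{BJWY}, and the idea of protecting a sketch's randomness by differential privacy is from \cite{HKMMS}. Corollary~\ref{cor:track} uses the dense--sparse trade-off of \cite{BEO}. For frequency moments, nonlinear algorithms can tolerate adaptive streams of any polynomial length \cite{GLWYZa,GLWYZb}.

Adaptive attacks on linear sketches go back to \cite{HW13}, and quadratic attacks are known for cardinality sketches \cite{CNSSS} and $\ell_2$ sketches \cite{CS26}. Theorem~\ref{thm:lower} is a counterpart for \dicut. It uses the same principle of correlating the answers with noise hidden in the queries.

\section{Technical Overview}

\subsection{Background}

The algorithms of \cite{SSSV25,ABFS,ABF} simulate a local computation that inspects $t=O_\eps(1)$ vertices. If each vertex is stored with probability $n^{-c}$, the computation can be completed with probability $n^{-ct}$, and the completed computations are reweighted accordingly. High-degree vertices create correlations, so \cite{ABFS,ABF} handle them separately by sampling edges. We keep the reweighting idea, but change both the local computation and the sampling.

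\subsection{Our Techniques}

\paragraph{One linear system.} We solve a damped linear system whose right-hand side is the vector of vertex biases, and apply $\tanh$ to the solution. An edge-by-edge inequality shows that the resulting fractional cut is nearly half-optimal. Its value can be estimated from $\operatorname{poly}(1/\eps)$ short random walks.

\paragraph{One sampler for all degrees.} A \emph{probe} is a linear sketch of polylogarithmic size that returns a vertex, some random edges at that vertex, and a weight. Its expected weight at each vertex of non-negligible degree is about $1$. We store $n^{1-c}$ independent probes and sum over the $t$-tuples that fit together into a run of the local computation.

\paragraph{Privacy for each probe.} We treat each probe, rather than each copy of the whole sketch, as one record of a private database. A single probe could lie in many tuples, so we cap its contribution at $B\approx n^{ct-1}$. The cap is a Lipschitz extension of the kind used for node-private subgraph counts \cite{KNRS}. Stationarity of the random walk shows that it barely changes the expectation. After $K$ noisy answers, the adversary can bias the capped estimator by only about $nB^2\sqrt K$. This is $o(1)$ until $K$ is nearly $n^2$.

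\section{Preliminaries}

\paragraph{The problem.} Fix an alphabet $\Sigma$, an arity $k\ge2$, and a family $\cF$ of predicates $\Sigma^k\to\{0,1\}$. A constraint $C=(f,(v_i)_{i\in\Z_k})$ applies $f\in\cF$ to distinct variables, or vertices, from $[n]$. An instance $x$ gives each constraint a nonnegative integer weight $x_C$. Its total weight $m$ is at most a fixed polynomial in $n$. We write $\OPT$ for the largest weight that can be satisfied at once. An $\alpha$-approximation is a number in $[\alpha\,\OPT,\OPT]$.

For \dicut, the constraints are directed edges, and a random cut shows $\OPT\ge m/4$. We always store $m$ and answer $0$ when $m=0$, so assume $m>0$ from now on.

\paragraph{Streaming setting.} An update adds an integer to one weight, keeping it nonnegative. The adversary interleaves updates with queries and sees each answer immediately. A \emph{linear sketch} draws a secret seed, which determines a homomorphism $A$ from integer vectors to an abelian group. It stores $Ax$ and answers a query using the seed, $Ax$, and fresh coins. In the upper bounds, all parameters other than $n$ are fixed and $n$ is large. The notation $\tO$ hides constants and powers of $\log n$.

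\paragraph{Incidences.} An \emph{incidence} is a pair $e=(C,i)$ with $i\in\Z_k$. It has weight $x_C$, \emph{location} $v_i$, and \emph{type} $(f,i)$. Put $e[j]=v_{i+j}$ for $j\in\Z_k$. Let $\cD$ be the distribution on incidences proportional to weight, and let $\pi$ be the distribution of its location. For $\pi(v)>0$, let $\cD_v$ be $\cD$ conditioned on location $v$. Under $\cD$ the index $i$ is uniform given $C$, so
\begin{equation}\label{eq:stationary}
e\sim\cD\quad\Longrightarrow\quad e[j]\sim\pi\quad\text{for every }j.
\end{equation}
The cited facts on sampling and privacy are stated in Appendix~\ref{app}.

\section{Basic Setup}

\subsection{Tree Tests}

\begin{definition}
A \emph{tree test} consists of a rooted tree with $t$ nodes, an integer $r\ge1$, a label $(s_b,j_b)\in[r]\times\Z_k$ for each non-root node $b$, and a real function $\phi$ of $tr$ types. It is run on an instance $x$ as follows.
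\begin{itemize}
\item The root draws $r$ independent incidences from $\cD$.
\item A node $b$ whose parent drew $e_1,\dots,e_r$ is placed at the vertex $X_b=e_{s_b}[j_b]$. It draws $r$ independent incidences from $\cD_{X_b}$.
\end{itemize}
The statistic $\Stat(x)$ is the expectation of $\phi$ on the types of all incidences drawn.
\end{definition}

We call $j_b$ the \emph{offset} of $b$. By \eqref{eq:stationary} and induction, every $X_b$ has distribution $\pi$. Sections~\ref{sec:alg}--\ref{sec:adaptive} prove the following lemma.

\begin{lemma}\label{lem:sketch}
Fix a tree test with $t$ nodes and $\tau,\gamma\in(0,1]$. There is a linear sketch of $\tO(n^{1-\gamma/(4t)})$ bits that, with probability at least $1-1/n$, estimates $\Stat(x)$ within $\pm\tau$ on all of $n^{2-\gamma}$ adaptive queries.
\end{lemma}

\subsection{Constants}

The function $\phi$ is a fixed finite table. After rescaling $\phi$ and $\tau$, we may therefore assume $\phi\in[0,1]$ when proving Lemma~\ref{lem:sketch}. The proof uses these parameters:
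\begin{gather*}
\eta=\frac{\tau}{70tr},\qquad \zeta=32r\eta,\qquad c=\frac{\gamma}{4t},\qquad N=\lceil n^{1-c}\rceil,\qquad J=\lceil\log_2(n/\eta^2)\rceil,\\
\Wm=(J+1)2^J,\qquad \Lambda=\frac{2(J+1)}{\eta},\qquad B=\frac{4t2^t\Lambda}{\eta N}\Bigl(\frac{\Wm}{N}\Bigr)^{t-1}.
\end{gather*}
Here $N$ is the number of probes per node, and $B$ is the cap on the contribution of one probe. We will use
\[
(1+\zeta)^t\le1+2t\zeta\le2,\qquad N\le\Wm=\tO(n),\qquad 1/N\le B=\tO(n^{ct-1}).
\]

\section{An Offline Algorithm for the Max Dicut Value}

In this section the instance is a directed graph, with isolated vertices removed. Let
\[
\beta(v)=\frac{d^+(v)-d^-(v)}{d^+(v)+d^-(v)}
\]
be the bias of $v$, computed from weighted degrees. Let $P$ be the transition matrix of the random walk that ignores directions, and put $\ip gh=\sum_v\pi(v)g_vh_v$. We write $\E_{uv}$ for the expectation over an edge $(u,v)$ chosen proportionally to weight. Define
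\begin{equation}\label{eq:val}
\val(y)=\E_{uv}\frac{(1+y_u)(1-y_v)}4=\frac{1+2\ip\beta y-\E_{uv}[y_uy_v]}4 .
\end{equation}
By independent rounding, the maximum of $\val$ over vectors with entries in $[-1,1]$ is $\OPT/m$.

\subsection{The Fractional Cut}

Fix $\mu\in(0,1/2)$ and let
\begin{equation}\label{eq:w}
w=\bigl((1+\mu)I+P\bigr)^{-1}\beta=\sum_{j\ge0}\frac{(-P)^j\beta}{(1+\mu)^{j+1}},\qquad y_v=\tanh w_v .
\end{equation}

\begin{lemma}\label{lem:tanh}
$\val(y)\ge \OPT/(2m)-\mu/8$.
\end{lemma}

\begin{proof}
For an edge $(u,v)$, write $a=w_u+w_v$ and $b=y_u+y_v$. Since $\beta=(I+P)w+\mu w$, every vector $h$ satisfies
\begin{equation}\label{eq:parts}
2\ip\beta h=\E_{uv}[a(h_u+h_v)]+2\mu\ip wh .
\end{equation}
Taking $h=y$ and using $w_vy_v\ge0$ gives
\[
4\val(y)\ge1+\E_{uv}[ab-y_uy_v].
\]

Let $z$ be an optimal cut, with entries $\pm1$, and put $\chi_v=1-y_v^2$. Split $z_v=z_vy_v^2+z_v\chi_v$ in the linear term of \eqref{eq:val}. Bound the first part using $|\beta|\le1$, and apply \eqref{eq:parts} to the second. Since $|w_v|\chi_v=|w_v|/\cosh^2w_v\le1/2$, we get
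\[
4\val(z)\le1+\mu+\E_{uv}\bigl[y_u^2+y_v^2+a(z_u\chi_u+z_v\chi_v)-z_uz_v\bigr].
\]
Hence $8\val(y)-4\val(z)\ge\E_{uv}[\Gamma]-\mu$, where
\[
\Gamma=1+z_uz_v+2ab-b^2-a(z_u\chi_u+z_v\chi_v).
\]

It remains to show $\Gamma\ge0$ on every edge. Negating $w,y,z$ does not change $\Gamma$, so assume $a\ge0$. Put $s=1+y_uy_v\in(0,2)$. The addition formula gives $b=s\tanh a$. Also $0\le b\le a$, because $\tanh$ is odd, increasing, and $1$-Lipschitz.

Suppose $z_u=-z_v$. We have $|y_u-y_v|\le1-y_uy_v=2-s$, so $|\chi_u-\chi_v|=b|y_u-y_v|\le b(2-s)$. Therefore
\[
\Gamma\ge2ab-b^2-ab(2-s)=bs(a-\tanh a)\ge0 .
\]

Suppose $z_u=z_v$. Since $\chi_u+\chi_v=2s-b^2$,
\[
\Gamma\ge2-(1-a)b^2-2sa(1-\tanh a).
\]
Here $(1-a)b^2\le1/4$, as $0\le b\le a$. Moreover, $a(1-\tanh a)\le2ae^{-2a}\le1/e$. Thus $\Gamma\ge2-1/4-4/e>0$.
\end{proof}

\subsection{Estimating Its Value by Random Walks}

\begin{lemma}\label{lem:dicuttest}
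There is a tree test with $O(\mu^{-2}\log^2(1/\mu))$ nodes such that $|\Stat(x)-\val(y)|\le3\mu$ on every graph $x$.
\end{lemma}

\begin{proof}
Let $\widetilde w$ be the sum of the first $\ell$ terms in \eqref{eq:w}. Since $\|P^j\beta\|_\infty\le1$, we have $\|\widetilde w\|_\infty\le1/\mu$, and $\|w-\widetilde w\|_\infty\le\mu$ for some $\ell=O(\mu^{-1}\log(1/\mu))$.

The function $u\mapsto\tanh(u/\mu)$ is analytic and bounded by $1$ in the strip $|\mathrm{Im}\,u|\le\mu/2$. This strip contains the Bernstein ellipse with parameter $1+\mu/2$. Its degree-$d$ Chebyshev truncation therefore has error at most $(4/\mu)(1+\mu/2)^{-d}$ on $[-1,1]$ \cite[Theorem 8.2]{Tre}. So some polynomial $q(u)=\sum_{i=0}^dq_iu^i$ of degree $d=O(\mu^{-1}\log(1/\mu))$ is within $\mu$ of $\tanh$ on $[-1/\mu,1/\mu]$. Put $\widetilde y_v=q(\widetilde w_v)$. Then $\|\widetilde y-y\|_\infty\le2\mu$, and hence $|\val(\widetilde y)-\val(y)|\le2\mu+\mu^2\le3\mu$.

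We now give a test whose statistic is $\val(\widetilde y)$. Take $r=1$ and attach $2d$ paths of $\ell$ nodes to the root. The first nodes of $d$ paths have offset $0$, and all other nodes have offset $1$. The root thus draws a random edge $(u,v)$, and $d$ independent walks start at each endpoint. The root's type tells us which walks start at the tail $u$.

Give an incidence sign $+1$ if it is the tail of its edge and $-1$ otherwise. If a walk from $v$ sees signs $\sigma_0,\dots,\sigma_{\ell-1}$, then $\E\sigma_j=(P^j\beta)(v)$. Hence
\[
Z=\sum_{j<\ell}\frac{(-1)^j\sigma_j}{(1+\mu)^{j+1}}
\]
has mean $\widetilde w_v$. From the $d$ walks at $v$, form $Y_v=\sum_iq_iZ_1\cdots Z_i$, which has mean $\widetilde y_v$. Define $Y_u$ in the same way. Given the edge, $Y_u$ and $Y_v$ are independent, so $\phi=(1+Y_u)(1-Y_v)/4$ has mean $\val(\widetilde y)$.
\end{proof}

\section{The Streaming Algorithm}\label{sec:alg}

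Fix a tree test with $\phi\in[0,1]$. We keep $N$ probes for each node of the tree. All $tN$ probes are independent.

\paragraph{Probes.} A probe for the root consists of $r$ independent $\ell_1$ samplers (Proposition~\ref{prop:sampler}) for the vector of incidence weights. It returns their samples with weight $W=1$.

For the other nodes, define $\theta(u)=\min\{1,\max\{0,2u-1\}\}$ and $\kappa(u)=\theta(u)-\theta(u/2)$. The function $\kappa$ takes values in $[0,1]$, is $2$-Lipschitz, and vanishes outside $(1/2,2)$. A probe works as follows.
\begin{enumerate}
\item Before the stream, draw $j$ uniformly from $\{0,\dots,J\}$. Use pairwise independent hashing to choose a set $U\subseteq[n]$ that contains each vertex with probability $2^{-j}$.
\item During the stream, maintain $r$ independent $\ell_1$ samplers for the incidences located in $U$. Also maintain the total weight of these incidences, which equals $km\,\pi(U)$.
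\item At a query, the probe \emph{succeeds at $v$} if $\pi(U)>0$ and all $r$ samples have location $v$. It then returns these samples with weight
\[
W=(J+1)\,2^j\,\kappa\bigl(\eta2^j\pi(U)\bigr).
\]
\end{enumerate}
A probe that does not succeed, or one of whose samplers fails, has weight $0$. Each probe is a linear sketch of $\tO(1)$ bits, including its seed.

\paragraph{The estimator.} A \emph{tuple} $\mathbf p=(p_a)$ selects one probe for each node $a$. It is \emph{consistent} if all its probes succeed and, for each non-root node $b$, the probe $p_b$ succeeds at $e_{s_b}[j_b]$, where $e_1,\dots,e_r$ are the samples of its parent's probe. For a consistent tuple, put
\[
H(\mathbf p)=N^{-t}\,\phi(\text{types of its samples})\prod_aW(p_a).
\]
For other tuples, put $H(\mathbf p)=0$. Define
\begin{equation}\label{eq:cap}
F=\sum_{\mathbf p}H(\mathbf p),\qquad
\widetilde F=\min_{\lambda\in[0,1]^{tN}}\Bigl\{B\sum_p\lambda_p+\sum_{\mathbf p}H(\mathbf p)\Bigl(1-\sum_a\lambda_{p_a}\Bigr)_+\Bigr\}.
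\end{equation}
In words, $\widetilde F$ may discard all tuples through a probe at a price of $B$.

The objective in \eqref{eq:cap} is convex and $\operatorname{poly}(n)$-Lipschitz. Its value and a subgradient can be computed by enumerating tuples. Deterministic projected subgradient descent, with $O(\log n)$ bits per coordinate, therefore computes a number $\widehat F\in[\widetilde F,\widetilde F+B]$ in $\tO(N)$ space and polynomial time.

\paragraph{Answering a query.} Compute $\widehat F$. Draw $R=\lceil20\eta^{-2}\ln n\rceil$ fresh independent bits, each equal to $1$ with probability
\[
\frac{1+\min\{1,\widehat F\}}3 .
\]
Return three times their average, minus $1$. The total space is $\tO(N)$.

\section{Analysis on a Fixed Instance}

In this section, $x$ is independent of the seeds. Until Lemma~\ref{lem:mean}, we assume that the $\ell_1$ samplers are exact and never fail on a nonzero vector.

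\begin{lemma}\label{lem:probe}
A non-root probe that succeeds at $v$ has $W\le\Wm$ and $W\pi(v)\le\Lambda$. For each $v$ with $\pi(v)>0$, there is a number $\omega(v)\in[0,1+\zeta]$ such that, for all incidences $e_1,\dots,e_r$ located at $v$,
\[
\E\bigl[W\cdot\mathbf 1\{\text{the probe returns }e_1,\dots,e_r\}\bigr]=\omega(v)\prod_{s=1}^r\cD_v(e_s).
\]
If $\pi(v)\ge\eta/n$, then $\omega(v)\ge1-\zeta$.
\end{lemma}

\begin{proof}
The bound $W\le\Wm$ is immediate. If $W>0$, then $2^j\pi(v)\le2^j\pi(U)<2/\eta$, which gives $W\pi(v)\le\Lambda$.

Given $j$ and a set $U\ni v$, the probe returns $e_1,\dots,e_r$ with probability $(\pi(v)/\pi(U))^r\prod_s\cD_v(e_s)$. Put
\[
u_j=\eta2^j\pi(v),\qquad Y=\eta2^j\pi(U\setminus\{v\}),\qquad g_j(y)=\kappa(u_j+y)\Bigl(\frac{u_j}{u_j+y}\Bigr)^r .
\]
The factor $(J+1)2^j$ in $W$ cancels the probability of choosing $j$ and including $v$. The claimed identity therefore holds with
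\[
\omega(v)=\sum_{j=0}^J\E[g_j(Y)\mid j,\ v\in U].
\]

By pairwise independence, $\E[Y\mid j,\ v\in U]\le\eta$. If $u_j\ge2$, then $g_j$ vanishes on $[0,\infty)$. Otherwise $g_j$ is nonzero only where $u_j+y>1/2$, and there $(u_j/(u_j+y))^r\le2u_j$. By the product rule, its Lipschitz constant is at most $4u_j+4ru_j\le8ru_j$. The numbers $u_j<2$ sum to at most $4$, so
\[
\Bigl|\omega(v)-\sum_{j=0}^J\kappa(u_j)\Bigr|\le32r\eta=\zeta .
\]
The sum telescopes to $\theta(u_J)-\theta(u_0/2)=\theta(u_J)$. This is at most $1$, and it equals $1$ when $\pi(v)\ge\eta/n$.
\end{proof}

\begin{lemma}\label{lem:first}
$|\E F-\Stat(x)|\le2t\zeta$, and $\E F\le2$.
\end{lemma}

\begin{proof}
The probes in a tuple are independent. Summing Lemma~\ref{lem:probe} over their consistent outcomes gives
\[
\E F=\E\Bigl[\phi\prod_{b\ne\mathrm{root}}\omega(X_b)\Bigr],
\]
where the right side refers to a run of the tree test. The product is at most $1+2t\zeta\le2$. It is at least $1-t\zeta$ unless some $\pi(X_b)<\eta/n$. Since $X_b\sim\pi$, this exception has probability at most $t\eta\le t\zeta$.
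\end{proof}

Define the \emph{load} of a probe $p$ as $L_p=\sum_{\mathbf p\ni p}H(\mathbf p)$. The next lemma shows that large loads are rare, whatever the degrees are.

\begin{lemma}\label{lem:load}
$\E\sum_pL_p^2\le\eta B$.
\end{lemma}

\begin{proof}
We have
\[
\sum_pL_p^2\le t\sum_{\mathbf p}H(\mathbf p)\sum_{\mathbf p'\text{ sharing a probe with }\mathbf p}H(\mathbf p').
\]
Fix $\mathbf p$ and condition on outcomes of its probes for which $H(\mathbf p)>0$. Let $\mathbf p'$ agree with $\mathbf p$ on exactly a nonempty set $S$ of nodes. Its other probes are independent of the conditioning. We claim that
\begin{equation}\label{eq:overlap}
\E[H(\mathbf p')\mid\text{the probes of }\mathbf p]\le2\Lambda\,\Wm^{|S|-1}N^{-t}.
\end{equation}

To see this, bound $\phi$ by $1$ and choose $a\in S$ with no proper ancestor in $S$. Remove the nodes off the path from the root to $a$, one leaf at a time. A removed node in $S$ contributes a factor of at most $\Wm$. A removed node outside $S$ must succeed at the vertex specified by its parent. By Lemma~\ref{lem:probe}, averaging over its probe contributes at most $1+\zeta$.

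If $a$ is the root, the remaining factor is $1\le\Lambda$. Otherwise, let $v$ be the vertex at which $p_a$ succeeds. All probes above $a$ are unconditioned, so the remaining factor is
\[
W(p_a)\cdot\E\Bigl[\mathbf 1\{X_a=v\}\prod_b\omega(X_b)\Bigr],
\]
where $b$ ranges over the non-root proper ancestors of $a$. Each $\omega(X_b)$ is at most $1+\zeta$, and
\[
W(p_a)\Pr[X_a=v]=W(p_a)\pi(v)\le\Lambda .
\]
Since $(1+\zeta)^t\le2$, this proves \eqref{eq:overlap}.

For each $S$ there are at most $N^{t-|S|}$ choices of $\mathbf p'$. Summing over $S$ and using $N\le\Wm$ gives
\[
\E\sum_pL_p^2\le t\cdot\E F\cdot2^t\,\frac{2\Lambda}N\Bigl(\frac{\Wm}N\Bigr)^{t-1}\le\eta B.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mean}
With the actual samplers, $|\E\widehat F-\Stat(x)|\le2t\zeta+2\eta$.
\end{lemma}

\begin{proof}
Taking $\lambda=0$ in \eqref{eq:cap} gives $\widetilde F\le F$. Dropping the positive part shows that the objective is at least $F-\sum_p\lambda_p(L_p-B)$. Therefore
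\[
0\le F-\widetilde F\le\sum_p(L_p-B)_+\le\frac1B\sum_pL_p^2 .
\]
With exact samplers, Lemmas~\ref{lem:first} and~\ref{lem:load} now give $|\E\widetilde F-\Stat(x)|\le2t\zeta+\eta$.

Setting $\lambda_p=1$ on the root's probes and $0$ elsewhere shows that $0\le\widetilde F\le BN\le n$ always. The actual samplers can be coupled to agree with exact ones except with probability $trN/n^3$. This changes $\E\widetilde F$ by $o(1)$. Finally, $|\widehat F-\widetilde F|\le B=o(1)$.
\end{proof}

\section{Dealing with Adaptivity}\label{sec:adaptive}

Let $\xi=(\xi_p)$ be the list of the $tN$ seeds. We may regard them as identically distributed, by giving the root's probes an unused level and hash function. Write $\widehat F_x(\xi)$ for the estimator on instance $x$. By linearity, it does not depend on the updates that led to $x$.

\begin{lemma}\label{lem:sens}
For every $x$ and every $\xi$, changing one seed changes $\widehat F_x(\xi)$ by at most $2B$.
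\end{lemma}

\begin{proof}
Suppose the seed of $p$ changes. Take a minimizer of \eqref{eq:cap} for the old seeds and raise $\lambda_p$ to $1$. The first sum grows by at most $B$. Tuples through $p$ now contribute $0$, and the other tuples are unaffected by the new seed. So $\widetilde F$ grows by at most $B$, and by symmetry it changes by at most $B$. Passing to $\widehat F$ adds at most $B$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sketch}]
Fix the adversary's coins, and suppose it makes $K\le n^{2-\gamma}$ queries. Each queried instance is then determined by the bits drawn in earlier queries.

Each bit has mean in $[1/3,2/3]$. Given the earlier bits, changing one seed changes this mean by at most $2B/3$. So each bit is $(2B,0)$-differentially private with respect to $\xi$. Put
\[
\delta=n^{-5},\qquad \rho=\frac{\eta}{36tBN}.
\]
Then $1/\rho=\tO(n^{\gamma/4-c})$. By Proposition~\ref{prop:comp}, the list of all $KR$ bits is $(\rho',\delta)$-differentially private, where
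\[
\rho'=O\bigl(B\sqrt{KR\log n}+KRB^2\bigr)=\tO(n^{-\gamma/4})\le\rho .
\]

Fix a query number, and let $x$ be the instance at that query. The function $\widehat F_x(\cdot)$ is determined by the bits, so it is chosen in a $(\rho,\delta)$-private way. It has sensitivity $2B$ by Lemma~\ref{lem:sens}. The conditions of Proposition~\ref{prop:gen} hold, since $n^{-1/4}\le\rho<1/3$ and $tN\ge n^{3/4}$. Thus, except with probability $\delta/\rho\le n^{-4}$,
\[
\bigl|\widehat F_x(\xi)-\E_{\xi'}\widehat F_x(\xi')\bigr|\le18\rho\cdot2B\cdot tN=\eta,
\]
where $\xi'$ is a fresh list of seeds. Lemma~\ref{lem:mean} applies to the expectation over $\xi'$.

By Hoeffding's inequality, the answer is within $\eta$ of $\min\{1,\widehat F_x(\xi)\}$ except with probability $n^{-4}$. As $\Stat(x)\in[0,1]$, the total error is at most $2t\zeta+4\eta\le\tau$. A union bound over the $K$ queries finishes the proof.
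\end{proof}

\section{Final Proof of Correctness}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $\mu=\eps/36$. Apply Lemma~\ref{lem:sketch} with $\tau=\mu$ to the test of Lemma~\ref{lem:dicuttest}, which has $t=O(\eps^{-2}\log^2(1/\eps))$ nodes. With probability at least $1-1/n$, every estimate $V$ is within $4\mu$ of $\val(y)$. We output $m(V-4\mu)$. By Lemma~\ref{lem:tanh} and $\OPT\ge m/4$,
\[
\OPT\ge m(V-4\mu)\ge\OPT/2-9\mu m\ge(1/2-\eps)\OPT.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:track}]
Let $m_0=\lceil n^{1-\gamma/2}\rceil$ and $\Delta=\lfloor\eps m_0/16\rfloor$. Identify the possible edges with distinct integers in $[n^2]$. Maintain the power sums $\sum_ex_ee^i$ for $0\le i<2m_0$, modulo a prime between $n^3$ and $2n^3$. Any $2m_0$ columns of this Vandermonde matrix are independent. So whenever $m\le m_0$, we can recover the graph and compute $\OPT$ in $\tO(m_0)$ space. These answers depend only on the graph.

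In parallel, run Theorem~\ref{thm:main} with parameters $\eps/2$ and $\gamma/3$, and query it every $\Delta$ updates. This makes $O(n^{2-\gamma/2}/\eps)\le n^{2-\gamma/3}$ queries. Whenever $m>m_0$, report the latest answer minus $\Delta$. An update changes $\OPT$ by at most $1$, so the report lies between $(1/2-\eps/2)\OPT-2\Delta$ and $\OPT$. Finally, $2\Delta\le\eps m/8\le\eps\,\OPT/2$.
\end{proof}

\section{Extension to All CSPs}

Let $\mathcal P\subset\mathbb R^\Sigma$ be the probability simplex. For $p\in\mathcal P^k$, let $f^+(p)$ be the largest expectation of $f$ under a distribution on $\Sigma^k$ with marginals $p$. The normalized value of the basic LP is
\[
\LP(x)=\max_{p\in\mathcal P^n}\E_C\,f^+(p_C).
\]
Here $C$ is drawn proportionally to weight, $f$ is its predicate, and $p_C$ lists the marginals of its variables. By definition, $\alpha_\cF$ is the largest constant such that $\alpha_\cF\LP(x)\le\OPT/m$ for all $x$. Also $\OPT/m\le\LP(x)$.

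Yoshida \cite{Yos} showed that this LP can be approximated locally on bounded-degree instances. We give a direct proof of the version we need, which allows arbitrary weights and degrees.

\begin{lemma}\label{lem:lptest}
For every $\tau>0$ there is a tree test with $|\Stat(x)-\LP(x)|\le\tau$ for all $x$.
\end{lemma}

\begin{proof}
The function $f^+$ is concave. Recoupling one coordinate at a time shows that $|f^+(p)-f^+(p')|\le\|p-p'\|_1/2$. For $\mu>0$, consider its Moreau envelope
\[
h_f(p)=\max_{p'\in\mathcal P^k}\Bigl\{f^+(p')-\frac{\|p-p'\|_2^2}{2\mu}\Bigr\}.
\]
On $\mathcal P^k$ we have $0\le h_f-f^+\le k|\Sigma|\mu/8$. By standard properties of the envelope, $h_f$ is concave, $\mu\nabla h_f(p)=p'-p$ for the maximizer $p'$, and $\mu\nabla h_f$ is $1$-Lipschitz. In particular, each block $\mu\nabla_ih_f$ has norm at most $\sqrt2$ on $\mathcal P^k$.

Use the norm $\|p\|^2=\sum_v\pi(v)\|p_v\|_2^2$, ignoring vertices with $\pi(v)=0$. In this norm the function $\E_Ch_f(p_C)$ is $(k/\mu)$-smooth, and the feasible set has squared diameter at most $2$. Projected gradient ascent with step $\mu/k$, started at uniform marginals, reads
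\begin{equation}\label{eq:pga}
p_v^{(\ell+1)}=\Proj_{\mathcal P}\Bigl(p_v^{(\ell)}+\E_{(C,i)\sim\cD_v}\,\mu\nabla_ih_f\bigl(p_C^{(\ell)}\bigr)\Bigr).
\end{equation}
After $T=\lceil k/\mu^2\rceil$ steps, it is within $k/(\mu T)\le\mu$ of the maximum. For small enough $\mu$, the value $\E_Ch_f(p^{(T)}_C)$ is thus within $\tau/2$ of $\LP(x)$.

We simulate \eqref{eq:pga} on a tree. A node of height $0$ returns the uniform distribution. A node of height $\ell+1$ has one child of height $\ell$ for each label in $[r]\times\Z_k$. It evaluates \eqref{eq:pga} with the average over its $r$ samples in place of the expectation, and with its children's values in place of $p^{(\ell)}$. For its own previous value it uses the child labeled $(1,0)$. This computation depends only on types.

Let $\mathrm{err}_\ell$ be the largest, over $v$, expected distance from $p_v^{(\ell)}$ of the value returned by a height-$\ell$ node placed at $v$. The Lipschitz bound and the variance of an average give
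\[
\mathrm{err}_0=0,\qquad \mathrm{err}_{\ell+1}\le(k+1)\,\mathrm{err}_\ell+\sqrt{2/r}.
\]
The root has $k$ children of height $T$, placed at the variables of its first sample, and it evaluates $h_f$ on their values. The resulting statistic is within $k\sqrt2\,\mathrm{err}_T/\mu$ of $\E_Ch_f(p_C^{(T)})$. This is at most $\tau/2$ for a large enough constant $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:csp}]
Ignore constraints whose predicate is identically zero. A random assignment then shows $\OPT\ge m|\Sigma|^{-k}$. Let $\tau=\eps|\Sigma|^{-k}/4$. Lemmas~\ref{lem:sketch} and~\ref{lem:lptest} give estimates $V$ within $2\tau$ of $\LP(x)$. The output $\alpha_\cF m(V-2\tau)$ is at most $\OPT$ and at least $\alpha_\cF\OPT-4\tau m\ge(\alpha_\cF-\eps)\OPT$.
\end{proof}

\section{The Range of Queries Is Optimal}

We prove Theorem~\ref{thm:lower}. The adversary fixes a graph with a perfect dicut. It then uses online gradient ascent \cite{Zin} to search for a graph with no large dicut that the sketch treats in the same way. Fix $\delta>0$ with $\alpha(1/4-\delta)>1/16+3\delta$. Constants in this section depend on $\delta$.

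Let $n'=C_0s$ for a large integer constant $C_0$. Take a $d$-regular graph on $n'$ vertices in which every cut contains at most a $1/2+\delta$ fraction of the edges. A random regular graph of large constant even degree has this property. Replace each edge by two opposite arcs, giving $M=dn'=O(s)$ arcs. For a vertex set $S$, let $y(S)\in\{0,1\}^M$ indicate the arcs leaving $S$. Define the convex set
\[
\mathcal Z=\Bigl\{z\in[0,1]^M:\ \sum_e|z_e-1/4|\le\delta M\Bigr\}.
\]
The adversary chooses $S$ uniformly at random and sets $y=y(S)$.

\begin{lemma}\label{lem:collision}
Fix the sketching map $A$. With probability at least $0.98$ over $S$, we have $\|y\|_1\ge(1/4-\delta)M$, and there is $z^*\in\mathcal Z$ such that $y-z^*$ is an average of vectors in $\{-1,0,1\}^M\cap\ker A$.
\end{lemma}

\begin{proof}
The cut size $\|y\|_1$ has mean $M/4$ and variance $M/8$. So the first statement holds with probability at least $0.99$ when $C_0$ is large.

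Partition the vertex sets $S'$ by the value of $Ay(S')$. There are at most $2^s$ classes. With probability at least $0.99$, the class of $S$ has at least $2^{n'-s-7}$ members. In that case, let $S'$ be uniform in this class and put $z^*=\E\,y(S')$. Then $y-z^*$ has the required form.

By Shearer's inequality, the two membership bits of $S'$ at the ends of an edge have entropy at least $2-2(s+7)/n'$, on average over edges. By Pinsker's and Jensen's inequalities, their average total variation distance from uniform is at most $\sqrt{(s+7)/n'}\le\delta$. Hence $z^*\in\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Condition on the seed and on a set $S$ as in Lemma~\ref{lem:collision}.

\emph{The queries.} Let $g\in[0,\delta]^M$ have independent coordinates, each with density proportional to $u^3(\delta-u)^3$. The joint density $\nu$ is twice continuously differentiable on $\mathbb R^M$, and $\int|\partial_i\partial_j\nu|=O(1)$ for all $i,j$. Its score $\psi=-\nabla\nu/\nu$ satisfies $\E\|\psi(g)\|_2^2=O(M)$.

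Let $L$ be a large constant integer multiple of $M^2$. To \emph{query a point} $z\in[0,1]^M$, the adversary draws a fresh $g$, changes the weights to $\lfloor L(z+g)\rfloor$, and asks for an estimate. It records $a=1$ if the answer exceeds $(1/16+3\delta)LM$, and $a=0$ otherwise. At the point $y$ we have $\OPT\ge(1/4-\delta)LM$. At a point of $\mathcal Z$ we have
\[
\OPT\le\bigl(\tfrac14(\tfrac14+\delta)+\delta+\delta\bigr)LM\le(1/16+3\delta)LM .
\]
So a correct answer gives $a=1$ at $y$ and $a=0$ on $\mathcal Z$.

The attack has $T$ rounds and starts at $z_1=(1/4,\dots,1/4)$. In round $i$ it queries $y$, or $z_i$, or a uniform point of the segment between them, each with probability $1/3$. In the third case it sets $\ell_i=3a\psi(g)$, and otherwise $\ell_i=0$. It then moves to
\[
z_{i+1}=\Proj_{\mathcal Z}\bigl(z_i+\ell_i/\sqrt T\bigr).
\]

\emph{One round.} Condition on the history before round $i$. The probability that $a=1$ on the graph $\lfloor Lu\rfloor$ is a function $Q(u)\in[0,1]$ of $A\lfloor Lu\rfloor$. Extend $Q$ to all of $\mathbb R^M$ as such a function, with value $0$ on sketch values that no instance attains. Querying $z$ gives $a=1$ with probability
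\[
p(z)=\int Q(u)\,\nu(u-z)\,du,\qquad\text{and}\qquad\nabla p(z)=\E[a\psi(g)].
\]
Integrating along the segment gives $\E\,\ell_i\cdot(y-z_i)=p(y)-p(z_i)$.

Let $h\in\{-1,0,1\}^M\cap\ker A$. Then $Q$ and $p$ are invariant under translation by $h/L$. The second derivative of $p$ along $h$ is $O(M^2)$. By Rolle's theorem, $|\nabla p\cdot h|\le O(M^2)/L\le1/2$ everywhere. Averaging over $h$ gives $|\E\,\ell_i\cdot(y-z^*)|\le1/2$.

Let $e_i$ be the conditional probability of a wrong answer in round $i$. Then $3e_i\ge1-p(y)+p(z_i)$. Combining the last three facts,
\begin{equation}\label{eq:drift}
\E\,\ell_i\cdot(z^*-z_i)\ge1/2-3e_i .
\end{equation}

\emph{All rounds.} Let $\sigma$ be the first round with a wrong answer, or $T$ if there is none. Projection does not increase the distance to $z^*$, so
\[
\|z_{i+1}-z^*\|_2^2\le\|z_i-z^*\|_2^2-\frac2{\sqrt T}\,\ell_i\cdot(z^*-z_i)+\frac{\|\ell_i\|_2^2}T .
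\]
Summing up to $\sigma$ gives $\E\sum_{i\le\sigma}\ell_i\cdot(z^*-z_i)\le O(M\sqrt T)$. The event $\{i\le\sigma\}$ is determined before round $i$, and $\E\sum_{i\le\sigma}e_i\le1$. Hence \eqref{eq:drift} yields $\E\sigma/2-3\le O(M\sqrt T)$.

The probability that no answer is wrong is at most $\E\sigma/T$. This is below $0.05$ for some $T=O(M^2)=O(s^2)$. Adding the failure probability of Lemma~\ref{lem:collision} proves the theorem.
\end{proof}

\appendix
\section{General Facts About Sampling and Privacy}\label{app}

\begin{proposition}[$\ell_1$ sampling \cite{JW}]\label{prop:sampler}
For integer vectors whose dimension and entries are bounded by $\operatorname{poly}(n)$, there is a linear sketch of $\operatorname{polylog}(n)$ bits, including its seed, that returns a coordinate or fails. For each fixed $u\ne0$, its output is within total variation distance $n^{-3}$ of the distribution that gives coordinate $i$ probability $|u_i|/\|u\|_1$.
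\end{proposition}

A randomized map $\mathcal M$ on lists is \emph{$(\rho,\delta)$-differentially private} if
\[
\Pr[\mathcal M(\xi)\in\mathcal E]\le e^\rho\Pr[\mathcal M(\xi')\in\mathcal E]+\delta
\]
for every event $\mathcal E$ and all lists $\xi,\xi'$ that differ in one entry. A real function on lists has \emph{sensitivity} $\Delta$ if changing one entry changes it by at most $\Delta$.

\begin{proposition}[Composition \cite{DRV}]\label{prop:comp}
For every $\delta\in(0,1)$, the adaptive composition of $K$ mechanisms that are each $(\rho_0,0)$-differentially private is $(\rho,\delta)$-differentially private, where
\[
\rho=\rho_0\sqrt{2K\ln(1/\delta)}+K\rho_0(e^{\rho_0}-1).
\]
\end{proposition}

\begin{proposition}[Generalization {\cite[Theorem 7.2]{BNSSSU}}]\label{prop:gen}
Let $\rho\in(0,1/3)$, $\delta\in(0,\rho/4)$, and $N'\ge\rho^{-2}\log(4\rho/\delta)$. Let $\xi$ be a list of $N'$ independent, identically distributed entries, and let $\xi'$ be an independent copy. Suppose a $(\rho,\delta)$-differentially private mechanism, given $\xi$, outputs a function $G$ of sensitivity $\Delta$. Then
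\[
\Pr\bigl[\,|G(\xi)-\E_{\xi'}G(\xi')|\ge18\rho\Delta N'\,\bigr]<\delta/\rho .
\]
\end{proposition}

\end{document}
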